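\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\G}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\ri}{\rightarrow}
\newcommand{\iri}{\hookrightarrow}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Exact control for Selmer cocycles]{Exact control for Selmer cocycles of elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over a global field $F$ of characteristic $p$, and let $\F_d/F$ be a $\Z_p^d$-extension ramified only at places of split multiplicative reduction. Bandini and Longhi proved that $Sel_E(\F_d)_p$ is cofinitely generated over the Iwasawa algebra. We give a simpler proof, which uses no spectral sequence, no $H^2$ and no estimate of a cohomology group. The Selmer group is written as a quotient of a group of \v Cech cocycles, and for cocycles the control theorem is an equality which comes from Galois theory.
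\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some motivation}\label{setting}
The algebraic side of the Main Conjecture for an elliptic curve is the characteristic ideal, or the Fitting ideal, of a dual Selmer group. To define either, one must know that this module is finitely generated. Over function fields, for the towers described below, this was proved by Bandini and Longhi \cite{BL}. Our aim is to reach their theorem by a shorter route.

We keep the standing assumptions of \cite[\S 1.1, \S 2.1.2]{BL}. Thus $F$ is a global field of characteristic $p>0$, and $E/F$ is a non-isotrivial elliptic curve whose reduction at each place is good or split multiplicative. Let $\Sigma$ be the finite set of places of bad reduction. It is not empty, because $j(E)$ has a pole. Given a $\Z_p^d$-extension $\F_d/F$, we put $\G:=Gal(\F_d/F)$ and $\Lambda_d:=\Zp[[\G]]$, and we write $\Sd$ for the Pontrjagin dual of $Sel_E(\F_d)_p$.

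\subsection{Earlier proofs}
The argument of \cite{BL} is modelled on Mazur's Control Theorem: it bounds the cokernel of $Sel_E(F)_p\ri Sel_E(\F_d)_p^{\G}$. The Hochschild--Serre spectral sequence in flat cohomology and the snake lemma reduce this to the study of the obstruction groups
\begin{equation}\label{obs}
H^2(\G,E[p^\infty](\F_d))\qquad\text{and}\qquad H^1(\G_w,E(\F_{d,w})),
\end{equation}
where $\G_w$ is the decomposition group at a place $w$. The first is bounded by induction on $d$, once $E[p^\infty](\F_d)$ is shown to be finite. The second vanishes at good places and is embedded in $H^2(\G_w,\Z)$ at bad ones.

Tan \cite{Ta1}, \cite[Theorem 5]{Ta2} shortened the treatment of the unramified places, and extended the result to abelian varieties and to ramification at good ordinary places. Bandini and Valentino \cite{BV} treated $p$-adic Lie extensions. The shortest proof we know of is the one in the survey \cite[\S 2.2]{BBL}. All these arguments estimate the groups \eqref{obs}. For towers containing the constant $\Zp$-extension there is also an approach through syntomic cohomology, due to Ochiai and Trihan \cite{OT}.

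\subsection{The present work}
We give a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{BL}}]\label{main}
Suppose that $E$ has split multiplicative reduction at every place which ramifies in $\F_d/F$, and that the $\Zp$-module $Sel_E(F)_p$ is cofinitely generated. Then $\Sd$ is finitely generated over $\Lambda_d$.
\end{thm}

An invariant cohomology class need not descend, but an invariant cocycle does, since its coordinates are invariant. We show that a single $F$-algebra, the product $R$ of the perfect closures of the $F_v$ for $v\in\Sigma$, splits all Selmer classes at all levels of the tower. So $Sel_E(L)_p$ is a quotient of a group $Z(L)$ of \v Cech cocycles for $R$. One has $Z(\F_d)^\G=Z(F)$, and $Z(F)$ is an extension of $Sel_E(F)_p$ by a quotient of $(\Qp/\Zp)^\Sigma$. The theorem then follows from Nakayama's Lemma, because $\Lambda_d$ is noetherian.

The groups \eqref{obs} never have to be estimated, and the finiteness of $E[p^\infty](\F_d)$ is not needed. We share with the earlier proofs the use of Tate's uniformization, Hilbert 90, Lang's theorem and Nakayama's Lemma.

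\begin{rem}
Several ideas come from elsewhere. Kummer theory over the perfect closure of a local field is used by Tan \cite[\S 3]{Ta1} at good ordinary places. Lemma \ref{local} is a characteristic $p$ counterpart of Greenberg's description of the Kummer image for a Tate curve \cite[\S 2]{Gr}. Enlarging an arithmetic group by one factor for each split multiplicative place goes back to the extended Mordell--Weil group of \cite{MTT}. Nekov\'a\v r's extended Selmer groups \cite{Ne} are enlargements of the same kind, with good descent properties, and $Z(L)$ should be seen as an analogue of them. What appears to be new is its construction from cocycles for $R$, and the resulting proof.
\end{rem}

\subsection{Structure of this paper}
Section \ref{SelGr} contains the definitions and states the standard facts we use. Theorem \ref{main} is proved in section \ref{control}. Section \ref{further} is not needed for that proof: there we recover the control theorem of \cite{BL} for the usual Selmer groups and comment on larger extensions.

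\section{Selmer groups}\label{SelGr}

\subsection{Notations}

\subsubsection{Fields}
For a field $K$ of characteristic $p$, let $K^\sep$ and $K^\perf$ be its separable and perfect closures in an algebraic closure $\ov K$. We identify $G_K:=Gal(K^\sep/K)$ with $Gal(\ov K/K^\perf)$. If $K'/K$ is finite and separable, then $K'\otimes_K K^\perf=(K')^\perf$. For a finite extension $L/F$, we let $\Sigma_L$ be the set of places of $L$ above $\Sigma$. Unadorned tensor products of algebras are over $F$.

\subsubsection{Elliptic curves}
We need two classical facts about an elliptic curve $E$ over a local field $K$.
\begin{itemize}
\item[{\bf (T)}] (Tate \cite{Tt}.) If $E$ has split multiplicative reduction, there are $q\in K^*$ of positive valuation and a $G_K$-equivariant isomorphism $E(\ov K)\simeq \ov K^*/q^\Z$ which identifies $E(K')$ with $(K')^*/q^\Z$ for every algebraic extension $K'/K$.
\item[{\bf (L)}] (Lang; see \cite[Proposition I.3.8]{Mi2}.) If $E$ has good reduction and $K'/K$ is finite and unramified, then $H^1(K,E)\ri H^1(K',E)$ is injective.
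\end{itemize}

\subsubsection{Duals}
A discrete $p$-primary module $M$ is called cofinitely generated if $M^\vee:=Hom(M,\Qp/\Zp)$ is finitely generated. We use Nakayama's Lemma in the following form.
\begin{itemize}
\item[{\bf (N)}] (\cite[5.2.18]{NSW}.) Let $G$ be a pro-$p$ group and $M$ a discrete $p$-primary $G$-module. If $M^G$ is cofinitely generated over $\Zp$, then $M$ is cofinitely generated over $\Zp[[G]]$.
\end{itemize}

\subsection{The Selmer groups}
Cohomology of a ring with values in a group scheme is flat cohomology, and for $E[p^\infty]$ we take the direct limit over the $E[p^n]$. Since $E$ is smooth, $H^1(K,E)=H^1(G_K,E(K^\sep))$ for any field $K\supseteq F$ \cite[III.3.9]{Mi1}. The Kummer sequence reads
\begin{equation}\label{kummer}
0\ri E(K)\otimes_\Z\Qp/\Zp\xrightarrow{\ \kappa\ } H^1(K,E[p^\infty])\ri H^1(K,E).
\end{equation}
We call a class \emph{Kummer} if it lies in the image of $\kappa$, that is, if it maps to $0$ in $H^1(K,E)$.

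\begin{defin}
For $L/F$ finite, $Sel_E(L)_p$ is the group of classes in $H^1(L,E[p^\infty])$ which are Kummer over every completion $L_w$. For $L/F$ infinite algebraic one takes, as usual, the direct limit over the finite subextensions (cf.\ \cite[Definition 2.1]{BBL}).
\end{defin}

\subsection{Cocycles}
We recall the description of $H^1$ by \v Cech cocycles. Let $G$ be a finite commutative group scheme over a field $L$ and let $A$ be any nonzero $L$-algebra. In the complex
\[ G(A)\xrightarrow{\ \partial\ }G(A\otimes_LA)\xrightarrow{\ \partial\ }G(A\otimes_LA\otimes_LA) \]
each $\partial$ is the alternating sum of the maps which insert a factor $1$. Let $Z^1(A/L,G)$ be the kernel of the second map. There is an exact sequence
\begin{equation}\label{cech}
0\ri G(L)\ri G(A)\xrightarrow{\partial} Z^1(A/L,G)\xrightarrow{z\mapsto[z]} H^1(L,G)\ri H^1(A,G),
\end{equation}
functorial in $G$ and in the pair $(L,A)$. Indeed $H^1(L,G)$ classifies $G$-torsors. A torsor $T$ with a point $t\in T(A)$ gives a cocycle, the difference of the two images of $t$ in $T(A\otimes_LA)$. By faithfully flat descent, every cocycle comes from a pair $(T,t)$ which is unique up to isomorphism. See \cite[Chapters 17, 18]{Wa} or \cite[I.2.23 and III.4]{Mi1}. Taking direct limits, we see that \eqref{cech} also holds for $G=E[p^\infty]$.

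\section{Control theorem for Selmer cocycles}\label{control}

\subsection{The image of $\kappa$}
At a bad place, the Kummer classes are exactly those split by the perfect closure.

\begin{lemma}\label{local}
Let $E$ have split multiplicative reduction over a local field $K$ of characteristic $p$. Then:
\begin{itemize}
\item[{\bf 1.}] $E[p^\infty](K^\perf)\simeq\Qp/\Zp$;
\item[{\bf 2.}] a class $c\in H^1(K,E[p^\infty])$ is Kummer if and only if it vanishes over $K^\perf$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of $(K^\perf)^*$ has a unique $p$-th root in $K^\perf$. So, by (T), the group $E(K^\perf)$ is $p$-divisible and its $p$-primary torsion is $q^{\Z[1/p]}/q^\Z$. This proves {\bf 1}. By \eqref{kummer}, it also shows that
\[ H^1(K^\perf,E[p^\infty])\ri H^1(K^\perf,E) \]
is injective.

The map $H^1(K,E)\ri H^1(K^\perf,E)$ is injective too. A class in its kernel is represented by a cocycle $G_K\ri (K^\sep)^*/q^\Z$ of the form $\sigma\mapsto\sigma(u)/u \bmod q^\Z$, with $u\in\ov K^*$. Since $q\in K$, each $\sigma(u)/u$ lies in $(K^\sep)^*$. By Hilbert 90 we may then replace $u$ by an element of $(K^\sep)^*$, so the class is trivial.

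Hence both conditions in {\bf 2} say that $c$ maps to $0$ in $H^1(K^\perf,E)$.
\end{proof}

\subsection{Selmer cocycles}
Consider the $F$-algebra
\[ R:=\prod_{v\in\Sigma}F_v^\perf, \]
which is nonzero because $\Sigma\neq\emptyset$. For $L/F$ separable algebraic, the \v Cech complex of $E[p^\infty]$ for the $L$-algebra $L\otimes R$ has terms
\[ C^i(L):=E[p^\infty](L\otimes R^{\otimes(i+1)})\qquad(i=0,1,2). \]
The $F$-automorphisms of $L$ act through the first factor. Since each $E[p^n]$ is affine, $L\subseteq L'$ implies $C^i(L)\subseteq C^i(L')$. When $L/F$ is finite we have $L\otimes F_v=\prod_{w|v}L_w$, and therefore
\begin{equation}\label{prod}
L\otimes R=\prod_{w\in\Sigma_L}L_w^\perf.
\end{equation}

\begin{defin}
For $L/F$ finite separable, the group of \emph{Selmer cocycles} is
\[ Z(L):=\{z\in C^1(L)\ \mid\ \partial z=0\ \text{ and }\ [z]\in Sel_E(L)_p\}. \]
For $L/F$ infinite separable algebraic, $Z(L)\subseteq C^1(L)$ is the union of these groups over the finite subextensions.
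\end{defin}

\begin{prop}\label{present}
Let $L/F$ be finite and separable. A class in $H^1(L,E[p^\infty])$ is represented by a cocycle in $C^1(L)$ if and only if it is Kummer at every $w\in\Sigma_L$. Moreover $C^0(L)\simeq(\Qp/\Zp)^{\Sigma_L}$, and the sequence
\begin{equation}\label{seq}
0\ri E[p^\infty](L)\ri C^0(L)\xrightarrow{\partial} Z(L)\ri Sel_E(L)_p\ri0
\end{equation}
is exact.
\end{prop}

\begin{proof}
By \eqref{cech}, a class is represented by a cocycle if and only if it vanishes over $L\otimes R$. So the first two assertions follow from \eqref{prod} and Lemma \ref{local}. In particular every Selmer class is represented by a cocycle, which gives exactness on the right in \eqref{seq}. The rest is \eqref{cech}.
\end{proof}

Passing to the limit, for any Galois extension $L/F$ we obtain \eqref{seq} as an exact sequence of discrete $p$-primary $Gal(L/F)$-modules.

\subsection{The theorem}
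No hypothesis on the Galois group is needed here.

\begin{thm}\label{exact}
Let $\F/F$ be a Galois extension unramified outside $\Sigma$. For every intermediate field $L$,
\[ Z(\F)^{Gal(\F/L)}=Z(L). \]
\end{thm}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $z\in Z(\F)$ be fixed by $Gal(\F/L)$. Choose a finite Galois subextension $N/F$ with $z\in Z(N)$ and put $M:=N\cap L$, so that $z$ is fixed by $Gal(N/M)$.

For any $F$-algebra $A$ one has $(N\otimes A)^{Gal(N/M)}=M\otimes A$, as one sees by choosing an $F$-basis of $A$. Now $z$ is a point of some affine $F$-scheme $E[p^n]$, so its coordinates lie in $M\otimes R\otimes R$. Thus $z\in C^1(M)$. It is a cocycle there, because $C^2(M)\subseteq C^2(N)$.

Its class in $H^1(M,E[p^\infty])$ is Kummer at the places of $\Sigma_M$, by Proposition \ref{present}. At any other place $E$ has good reduction and $N/M$ is unramified. The class becomes Kummer over $N$, so by (L) it is already Kummer at that place. Hence $z\in Z(M)\subseteq Z(L)$.
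\end{proof}

\subsection{The Selmer dual}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{present}, $Z(F)$ is an extension of $Sel_E(F)_p$ by a quotient of $(\Qp/\Zp)^\Sigma$, so it is cofinitely generated over $\Zp$. The extension $\F_d/F$ is unramified outside $\Sigma$, so $Z(\F_d)^\G=Z(F)$ by Theorem \ref{exact}. By (N), $Z(\F_d)^\vee$ is finitely generated over the noetherian ring $\Lambda_d\simeq\Zp[[T_1,\dots,T_d]]$. By \eqref{seq}, $\Sd$ is a submodule of $Z(\F_d)^\vee$, and is therefore finitely generated.
\end{proof}

\section{Further consequences}\label{further}

\subsection{Control for the usual Selmer groups}
In \cite{BL}, Theorem \ref{main} is deduced from a control theorem for the groups $Sel_E(L)_p$. That statement also follows from Theorem \ref{exact}.

\begin{cor}[{\cite[Theorem 4.4]{BL}}]
Let $\F_d/F$ be unramified outside $\Sigma$. For a finite subextension $L$ put $\G_L:=Gal(\F_d/L)$. Then the kernel of
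\[ a_L:Sel_E(L)_p\ri Sel_E(\F_d)_p^{\G_L} \]
has order at most $|E[p^\infty](\F_d)|^d<\infty$, and its cokernel is cofinitely generated over $\Zp$.
\end{cor}

\begin{proof}
Let $B:=\partial C^0(\F_d)\simeq C^0(\F_d)/E[p^\infty](\F_d)$. Take $\G_L$-invariants in $0\ri B\ri Z(\F_d)\ri Sel_E(\F_d)_p\ri0$. Since $Z(\F_d)^{\G_L}=Z(L)$ and $C^0(\F_d)^{\G_L}=C^0(L)$, we find
\begin{gather*}
Ker\,a_L\simeq B^{\G_L}/\partial C^0(L)\iri H^1(\G_L,E[p^\infty](\F_d)),\\
Coker\,a_L\iri H^1(\G_L,B).
\end{gather*}
A continuous crossed homomorphism on $\G_L\simeq\Z_p^d$ is determined by its values at $d$ generators. So for any discrete module $D$, the group $H^1(\G_L,D)$ is a subquotient of $D^d$, and this is compatible with the action of the abelian group $\G_L$. The bound for the kernel follows.

By (N) and Proposition \ref{present}, $C^0(\F_d)$ is cofinitely generated over the noetherian ring $\Zp[[\G_L]]$. Hence so are $B$ and $H^1(\G_L,B)$. As $\G_L$ acts trivially on its own cohomology, the last group is cofinitely generated over $\Zp$.

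Finally, take $v\in\Sigma$ and embed $\F_d$ in $F_v^\sep$. By (T), a point of order $p^n>1$ in $E(F_v^\sep)$ is represented by $q^{a/p^n}$ with $p\nmid a$. This element is both separable and purely inseparable over $F_v$, so it lies in $F_v$, and $p^n$ divides $ord_v(q)$. Thus $E[p^\infty](\F_d)$ is finite.
\end{proof}

\subsection{Going to the limit}
Let $\F/F$ be a $\Z_p^{\mathbb N}$-extension unramified outside $\Sigma$, and put $\Lambda:=\Zp[[Gal(\F/F)]]$. For a $\Z_p^d$-subextension $\F_d$, let $\pi_d:\Lambda\ri\Lambda_d$ be the projection.

\begin{cor}
If $Sel_E(F)_p$ is cofinitely generated over $\Zp$, then $Z(\F)^\vee$ is a finitely generated $\Lambda$-module and, for every $\F_d$,
\[ \pi_d\big(Fitt_\Lambda(Z(\F)^\vee)\big)=Fitt_{\Lambda_d}(Z(\F_d)^\vee). \]
\end{cor}

\begin{proof}
Finite generation follows from Theorem \ref{exact} and (N), as before. The ideal $I:=Ker\,\pi_d$ is compact, so $IZ(\F)^\vee$ is closed. Dualizing Theorem \ref{exact} with $L=\F_d$ then gives $Z(\F)^\vee/IZ(\F)^\vee\simeq Z(\F_d)^\vee$, and Fitting ideals commute with base change.
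\end{proof}

\begin{rem}
For the modules $\Sd$ themselves, \cite[Lemma 5.5]{BL} gives an inclusion of Fitting ideals under additional hypotheses. Since $\Lambda$ is not noetherian, our argument does not show that $Sel_E(\F)_p^\vee$ is finitely generated. The proof of Theorem \ref{main} does apply unchanged to any pro-$p$ extension unramified outside $\Sigma$ whose Iwasawa algebra is noetherian. For $p$-adic Lie extensions this conclusion is contained in \cite{BV}.
\end{rem}

\end{document}
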